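\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Evaporation of aggregates in flux-limited chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cells that attract each other chemically tend to form aggregates. If their speed is limited, an aggregate cannot collapse, and in the plane it can persist forever. We show that in dimensions $d\ge3$ it always evaporates. Every solution of the flux-limited Keller--Segel system with finite mass obeys global Gaussian bounds and converges to the heat kernel. No smallness or symmetry is assumed, and the equation for the chemical may be elliptic or parabolic, with or without degradation. Earlier decay results required small mass. We also find the scaling law for the lifetime of an aggregate of mass $M$: it is at most $\exp(CM^{1/(d-1)})$, and this is attained up to the value of $C$. The proof rests on global Gaussian bounds for arbitrarily large time-dependent drifts that stay bounded in $L^p\cap L^\infty$ for some $p<d$.
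\end{abstract}

\section{Introduction}

\subsection{The background}

In the Keller--Segel model \cite{KS}, a population diffuses and moves up the gradient of a chemical that it produces. The velocity is proportional to this gradient, and solutions can blow up in finite time \cite{JL}. Since cells have a maximal speed, it is natural to let the velocity saturate \cite{CKWW,HP}. Models of this kind can be derived from kinetic equations \cite{DS,PVW}. This leads to the flux-limited system in $\R^d$,
\begin{equation}\label{old}
\partial_t\rho-\tilde\kappa\Delta\rho+\nabla\cdot\Big(\rho\frac{\nabla c}{|\nabla c|}\tilde\Psi(|\nabla c|)\Big)=0,
\qquad \tilde\sigma\partial_tc-\Delta c+\tilde\alpha c=\rho .
\end{equation}
Here $\tilde\kappa>0$ and $\tilde\sigma,\tilde\alpha\ge0$. We assume that $\tilde\Psi(z)/z$ is of class $C^1$ on $[0,\infty)$ and that $0\le\tilde\Psi(z)\le\min(\chi z,v_0)$. Thus $\chi$ bounds the sensitivity and $v_0$ is the speed limit.

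Solutions of \eqref{old} are global, so the main question is their long time behavior. It was studied by Perthame, Vauchelet and Wang \cite{PVW}. For $\tilde\alpha=0$ they showed that radial steady states exist in the plane exactly above a critical mass, and that there are none of finite mass when $d\geq3$. They proved decay at the rate of the heat equation for small mass. To our knowledge, the fate of solutions with large mass in dimension three and higher has remained open.

The absence of radial steady states does not decide the matter. No free energy is known for \eqref{old}, and the center of mass need not be conserved. An aggregate could conceivably travel or oscillate, and collect again the cells that it loses. For aggregation equations with drift $-\nabla W*\rho$, convergence to the heat kernel was proved under smallness conditions in \cite{CCS}, and for large data by means of the free energy in \cite{CGYZ}; see also \cite{KaSo}. Linear theory does not give the answer either. For a general bounded drift, Aronson's Gaussian bounds \cite{Ar} are local in time. The global versions that we know of require smallness \cite{Zh}, a divergence-free drift \cite{Os}, or coefficients independent of time \cite{KLSU}.

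Our approach shares some features with the work of An, Kiselev and Yao \cite{AKY}, which builds on \cite{KNRY} and concerns a different problem: the rate at which a flux-limited population in the plane reacts with a fixed target. Their idea is to keep only what the speed limit and the mass of the attractant say about the drift. Local masses are then estimated through barriers for the dual equation, valid for the worst drift with these properties. Finally, heat kernel bounds for bounded drifts turn local masses into pointwise values.

Our goal is to determine the long time behavior of \eqref{old} for $d\ge3$. In \cite{AKY} the target stays in place, and the worst drift is the gradient of a static radial potential. Here the attractant can move and split, so a different barrier is needed, and it has to be used at all scales.

\subsection{Rescaling}

We take $\tilde\kappa/v_0$ as the unit of length and $\tilde\kappa/v_0^2$ as the unit of time, and multiply $c$ by $\chi/\tilde\kappa$ and $\rho$ by $\chi\tilde\kappa/v_0^2$. The system becomes
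\begin{equation}\label{main}
\partial_t\rho-\Delta\rho+\nabla\cdot\Big(\rho\frac{\nabla c}{|\nabla c|}\Psi(|\nabla c|)\Big)=0,
\qquad \sigma\partial_tc-\Delta c+\alpha c=\rho ,
\end{equation}
with $\sigma=\tilde\sigma\tilde\kappa$, $\alpha=\tilde\alpha\tilde\kappa^2/v_0^2$ and $0\le\Psi(z)\le\min(z,1)$. An original mass $\tilde M$ turns into $M=\chi\tilde Mv_0^{d-2}\tilde\kappa^{1-d}$. The initial data satisfy
\begin{equation}\label{ic}
0\le\rho_0\in L^1\cap L^\infty,\qquad \int_{\R^d}\rho_0\,dx=M>0,\qquad \nabla c_0\in L^2\cap L^\infty .
\end{equation}
If $\sigma=0$, no datum is needed for $c$, and we put $c_0=0$. The results depend on the data through
\begin{equation}\label{Lambda}
\Lambda=1+M^{1/(d-1)}+\|\nabla c_0\|_2^{2/d}.
\end{equation}

\subsection{Main result}

Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. By a solution we mean a mild solution; see Section~\ref{reform}.

\begin{thm}\label{thm:main}
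Let $d\ge3$ and $\sigma,\alpha\ge0$, and let $\rho$ solve \eqref{main} with data \eqref{ic}. There are constants $C=C(d)$ and $A,D\geq1$ depending only on $d$ and $\Lambda$ such that, for all $t>0$,
\begin{equation}\label{decay}
\|\rho(t)\|_\infty\le e^{C\Lambda}Mt^{-d/2},
\end{equation}
\begin{equation}\label{gauss}
A^{-1}G_{t/D}*\rho_0\le\rho(t)\le A\,G_{Dt}*\rho_0 .
\end{equation}
Moreover, for every $1\le q\le\infty$,
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{\frac d2(1-\frac1q)}\|\rho(t)-MG_t\|_q=0 .
\end{equation}
\end{thm}

In particular, none of these solutions is stationary, periodic or a traveling aggregate. Evaporation can nevertheless be very slow. Let $R_*=R_*(d)$ be the radius fixed in Section~\ref{life}, and define the half-time
\[
\tau=\sup\Big\{t\ge0:\ \sup_{x_0}\int_{B(x_0,R_*)}\rho(x,t)\,dx\ge \frac M2\Big\},\qquad \sup\emptyset=0 .
\]

\begin{thm}\label{thm:life}
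Under the assumptions of Theorem~\ref{thm:main}, $\tau\le e^{C\Lambda}$ with $C=C(d)$. Suppose in addition that $\sigma=\alpha=0$, that $\Psi(z)\ge\frac12$ for $z\ge1$, that $\rho_0$ is radial and supported in $B(0,1)$, and that $M\ge M_0(d)$. Then
\[
\exp\big(C^{-1}M^{1/(d-1)}\big)\le\tau\le\exp\big(CM^{1/(d-1)}\big).
\]
\end{thm}

\begin{remark}
The exponent has a simple meaning. An aggregate of mass $M$ saturates the drift up to a distance of order $M^{1/(d-1)}$. It therefore sits in a potential well whose depth is of the same order, and the escape time is exponential in the depth. The upper bound says that no motion or change of shape can improve this scaling. The lower bound shows that the factor $e^{C\Lambda}$ in \eqref{decay} is optimal up to the value of $C$.
\end{remark}

The upper bounds come from a linear theorem. For $2\le p<d$ and $\Lambda\ge1$, let $\cB(p,\Lambda)$ be the class of measurable vector fields $b$ on $\R^d\times[0,\infty)$ such that
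\begin{equation}\label{class}
|b|\le1,\qquad \int_{\R^d}|b(x,t)|^p\,dx\le\Lambda^d\quad\text{for all }t .
\end{equation}
Since $|b|\le1$, the same condition with an exponent below $2$ implies the one with $p=2$.

\begin{thm}\label{thm:lin}
Let $d\ge3$ and $b\in\cB(p,\Lambda)$. Let $\rho$ solve
\begin{equation}\label{FP}
\partial_t\rho-\Delta\rho+\nabla\cdot(b\rho)=0
\end{equation}
with initial datum $0\le\rho_0\in L^1$ of mass $M$. Then \eqref{decay} and \eqref{gauss} hold, with $C$ depending only on $d,p$ and with $A,D$ depending only on $d,p,\Lambda$. Also, $\|\rho(t)-MG_t\|_1\to0$ as $t\to\infty$.
\end{thm}

\begin{remark}
No exponent $p>d$ is allowed. For $H=-\frac{d+1}2\log(1+|x|^2)$, the field $\nabla H$ is bounded and lies in every such $L^p$, while $e^H$ is a steady state of finite mass. Theorem~\ref{thm:lin} also applies, after rescaling, to $b=J*\rho$ for any vector kernel $J\in L^p\cap L^\infty$ with $p<d$. The kernel need not be odd or a gradient.
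\end{remark}

\begin{remark}
Theorem~\ref{thm:main} fails for $d=2$ and $\alpha=0$, because of the steady states found in \cite{PVW}. We do not treat the case $d=2$, $\alpha>0$, and we do not prove a lower bound on $\tau$ for non-radial data.
\end{remark}

\section{Evaporation: problem reformulation}\label{reform}

From now on, $C$ denotes constants that depend only on $d$ and $p$. A mild solution of \eqref{FP} is a function $\rho\in C([0,\infty);L^1)$ such that
\begin{equation}\label{duh}
\rho(t)=G_t*\rho_0-\int_0^t\nabla G_{t-s}*(b\rho)(s)\,ds .
\end{equation}
For bounded $b$ it exists, is unique, is nonnegative and conserves mass. In \eqref{main} the drift is $b=\Psi(|\nabla c|)\nabla c/|\nabla c|$, where
\begin{equation}\label{gradc}
\nabla c(t)=e^{-\alpha t/\sigma}G_{t/\sigma}*\nabla c_0+\int_0^{t/\sigma}e^{-\alpha u}\,\nabla G_u*\rho(t-\sigma u)\,du .
\end{equation}
For $\sigma=0$ the first term is absent and $t/\sigma=\infty$. The integral is a bounded linear map from $L^\infty_t(L^1\cap L^\infty)$ to $L^\infty$, and $b$ is a locally Lipschitz function of $\nabla c$. The contraction principle thus gives a unique local solution of \eqref{main} in $C([0,T];L^1)\cap L^\infty$. It is global, since \eqref{duh} and $|b|\le1$ bound $\|\rho(t)\|_\infty$ on finite time intervals.

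The next lemma is all that we need from the nonlinear structure to prove \eqref{decay} and \eqref{gauss}.

\begin{lemma}\label{lem:class}
The drift in \eqref{main} belongs to $\cB(2,C\Lambda)$, with $\Lambda$ given by \eqref{Lambda}.
\end{lemma}

\begin{proof}
Write $\nabla c=E_0+E_1+E_2$. Here $E_0$ is the first term in \eqref{gradc}, and $E_1$, $E_2$ are the parts of the integral with $u\le\Lambda^2$ and $u>\Lambda^2$. Then $\|E_0\|_2^2\le\Lambda^d$. Since $M\le\Lambda^{d-1}$ and $d\geq3$,
\[
\|E_1\|_1\le CM\int_0^{\Lambda^2}u^{-\frac12}\,du\le C\Lambda^d,\qquad
\|E_2\|_2\le CM\int_{\Lambda^2}^\infty u^{-\frac12-\frac d4}\,du\le C\Lambda^{d/2}.
\]
It remains to note that $|b|^2\le\min(1,|\nabla c|)^2\le3(|E_0|^2+|E_1|+|E_2|^2)$.
\end{proof}

In proving \eqref{decay} and \eqref{gauss} for \eqref{FP}, we may assume that $\rho_0\in C_0^\infty$ and that $b$ is smooth with bounded derivatives. Indeed, extend $b$ by zero to negative times and mollify it. The resulting fields $b_n$ stay in $\cB(p,\Lambda)$ and converge to $b$ almost everywhere. Let $\rho_n$ be the corresponding solutions, with smooth data converging to $\rho_0$ in $L^1$. By \eqref{duh},
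\[
\|(\rho_n-\rho)(t)\|_1\le\|(\rho_n-\rho)(0)\|_1+C\int_0^t\frac{\|(\rho_n-\rho)(s)\|_1+\|((b_n-b)\rho)(s)\|_1}{\sqrt{t-s}}\,ds .
\]
Dominated convergence and Gronwall's lemma give $\rho_n(t)\to\rho(t)$ in $L^1$, and both estimates pass to the limit. We make these smoothness assumptions until \eqref{decay} and \eqref{gauss} are proved.

Let $\cL=\partial_t+\Delta+b\cdot\nabla$ be the dual operator. If $f$ and the derivatives occurring in $\cL f$ are bounded and continuous, integration by parts gives
\begin{equation}\label{dual}
\frac d{dt}\int_{\R^d}\rho f\,dx=\int_{\R^d}\rho\,\cL f\,dx .
\end{equation}
Fix $x_0\in\R^d$. We measure the local mass at scale $\ell>0$ by
\[
N(\ell,t)=\int_{\R^d}\rho(x,t)\,\omega_\ell(x)\,dx,\qquad
\omega_\ell(x)=\exp\Big(-\sqrt{1+|x-x_0|^2/\ell^2}\Big).
\]
The weight increases with $\ell$. Since the square root is convex and $\ell^{-1}$-Lipschitz in $x$,
\begin{equation}\label{omega}
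|\nabla\omega_\ell|\le\ell^{-1}\omega_\ell,\qquad \Delta\omega_\ell\le\ell^{-2}\omega_\ell,\qquad
e^{-1-|x-x_0|/\ell}\le\omega_\ell(x)\le e^{-|x-x_0|/\ell}.
\end{equation}
No constant below depends on $x_0$. As the class \eqref{class} is invariant under forward time shifts, all estimates may be started at any time.

\section{Construction of the barrier}

Set
\[
\gamma=1+\frac pd\in(1,2),\qquad \eta=\frac2\gamma-1>0,\qquad V=|b|^\gamma .
\]
Then $|b|^2\le V\le1$. Considering separately $|b|\le\ell^{-2/\gamma}$ and $|b|>\ell^{-2/\gamma}$, we also get
\begin{equation}\label{young}
|b|\le\ell^{1-\eta}(\ell^{-2}+V)\qquad\text{for every }\ell>0 .
\end{equation}

The barrier will be built from the solution of a dual equation with absorption $V$. The following lemma says that a particle has a definite chance to survive this absorption, however long the time interval is. It is the step that needs $2\le p<d$.

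\begin{lemma}\label{lem:barrier}
There is $C_0=C_0(d,p)$ with the following property. Let $h(x,t)$ be a smooth vector field, bounded together with its derivatives, with $\int_{t_0}^{t_1}\|h(t)\|_\infty^2\,dt\le4$. Let $w$ be the bounded solution of
\begin{equation}\label{w}
\cL w+h\cdot\nabla w=Vw\quad\text{in }\R^d\times[t_0,t_1],\qquad w(t_1)=1 .
\end{equation}
Then $K^{-1}\le w\le1$, where $K=e^{C_0\Lambda}$.
\end{lemma}

The logarithmic transformation used in the proof is classical in stochastic control \cite{Fl}. A probabilistic relative of the lemma, without the sharp dependence on $\Lambda$, is the stability of BMO martingales under Girsanov transformations \cite{Kaz}.

\begin{proof}
Since $V$ is Lipschitz, $w$ is a classical solution with bounded derivatives. The maximum principle gives $e^{-(t_1-t_0)}\le w\le1$. The function $U=-\log w$ vanishes at time $t_1$ and solves
\[
\partial_tU+\Delta U=|\nabla U|^2-(b+h)\cdot\nabla U-V .
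\]
Completing the square, we find that for any vector $\theta$,
\begin{equation}\label{HJ}
\partial_tU+\Delta U+\theta\cdot\nabla U\ge-\tfrac14|b+h-\theta|^2-V\ge-2V-|h|^2-|\theta|^2 .
\end{equation}
The direction of $b$ no longer appears, and we are free to choose $\theta$.

Fix $y\in\R^d$ and $s\in[t_0,t_1)$. Fix $\beta\in(\frac p{d+p},\frac12)$ and put
\[
a(u)=\Lambda\big((1+u/\Lambda)^\beta-1\big).
\]
For $z\in B(0,1)$, the probability density $\mu_z(x,t)=G_{t-s}(x-y-a(t-s)z)$ solves $\partial_t\mu_z=\Delta\mu_z-\theta\cdot\nabla\mu_z$ with $\theta=a'(t-s)z$. Multiply \eqref{HJ} by $\mu_z$, integrate over $\R^d\times(s,t_1)$, and average in $z$. If $\bar\mu$ denotes the average of $\mu_z$, we obtain
\begin{equation}\label{Ubound}
U(y,s)\le2\int_s^{t_1}\!\!\int_{\R^d}V\bar\mu\,dx\,dt+4+\int_0^\infty a'(u)^2\,du .
\end{equation}
The last integral equals $\beta^2\Lambda/(1-2\beta)$.

Next, $\bar\mu(t)$ is the convolution of $G_{t-s}$ with the uniform probability measure on $B(y,a(t-s))$. Hence $\bar\mu(t)\le Ca(t-s)^{-d}$. By Jensen's inequality and \eqref{class},
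\[
\int_{\R^d}V\bar\mu\,dx\le\Big(\int_{\R^d}|b|^p\bar\mu\,dx\Big)^{\gamma/p}\le C\Big(\frac{\Lambda}{a(t-s)}\Big)^{1+d/p}.
\]
The left side is also at most $1$. Therefore the double integral in \eqref{Ubound} is bounded by
\[
\Lambda\int_0^\infty\min\Big(1,\ C\big((1+u)^\beta-1\big)^{-1-d/p}\Big)\,du\le C\Lambda,
\]
because $\beta(1+d/p)>1$. Since $\Lambda\ge1$, we conclude that $U\le C_0\Lambda$.
\end{proof}

\section{Transport estimates}

We now show that above a certain length scale, local masses evolve almost as they do under the heat equation.

\subsection{Transport at a single scale}

In a time $\ell^2$, diffusion moves a particle by a distance of order $\ell$. The next lemma shows that the drift moves it, on average, only by $K\ell^{1-\eta}$. The absorption step is a form of Khasminskii's argument \cite{Kh}.

\begin{lemma}\label{lem:single}
Let $\ell^\eta\ge4K$ and $0\le t_1-t_0\le\ell^2$. Then
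\begin{equation}\label{single1}
N(\ell,t)\le15\,N(\ell,t_0)\quad\text{for }t\in[t_0,t_1],
\end{equation}
\begin{equation}\label{single2}
\int_{t_0}^{t_1}\!\!\int_{\R^d}\rho\,|b|\,\omega_\ell\,dx\,dt\le45K\ell^{1-\eta}N(\ell,t_0).
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=\omega_\ell$ and take $h=2\nabla\omega/\omega$. Then $|h|\le2/\ell$, so Lemma~\ref{lem:barrier} applies. Our barrier is $f=(2-w)\omega$, which satisfies $\omega\le f\le2\omega$. By \eqref{w},
\[
\cL f=-Vw\omega+(2-w)(\Delta\omega+b\cdot\nabla\omega).
\]
By \eqref{omega} and \eqref{young}, we have $\Delta\omega+b\cdot\nabla\omega\le(2\ell^{-2}+\ell^{-\eta}V)\omega$. Hence
\[
\cL f\le2\ell^{-2}f-\big(K^{-1}-2\ell^{-\eta}\big)V\omega\le2\ell^{-2}f-\frac1{2K}V\omega .
\]
Now \eqref{dual} and Gronwall's lemma give, for $t\in[t_0,t_1]$,
\[
N(\ell,t)+\frac1{2K}\int_{t_0}^t\!\int_{\R^d}\rho V\omega\,dx\,ds\le2e^2N(\ell,t_0)\le15\,N(\ell,t_0).
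\]
This contains \eqref{single1}. Together with \eqref{young}, it bounds the left side of \eqref{single2} by $\ell^{1-\eta}(15+30K)N(\ell,t_0)$.
\end{proof}

\subsection{Transport across scales}

The relative errors $K\ell^{-\eta}$ are summable over dyadic scales. This lets us pass from a large ball to a much smaller one at the cost of a single constant, in the spirit of large-scale regularity in homogenization \cite{AL}.

\begin{thm}\label{thm:scales}
There is $C_1=C_1(d,p)\ge4$ such that the following holds with $\ell_0=(C_1K)^{1/\eta}$. If $j\ge0$ is an integer and $\ell=2^{-j}R\ge\ell_0$, then
\begin{equation}\label{mv}
\ell^{-d}N(\ell,R^2)\le CR^{-d}N(R,0).
\end{equation}
If $j\ge1$, then also
\begin{equation}\label{approx}
\Big|N(\ell,R^2)-\int_{\R^d}\rho_0\,(G_{R^2}*\omega_\ell)\,dx\Big|\le CK\ell^{-\eta}\Big(\frac\ell R\Big)^dN(R,0).
\end{equation}
\end{thm}

\begin{proof}
Fix $R$, and call a number dyadic if it has the form $2^{-i}R$ with an integer $i\ge0$. Let
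\[
\cS=\{(\ell,s):\ \ell\ge\ell_0\text{ dyadic},\ 0\le s\le R^2,\ s+2\ell^2\ge R^2\},\qquad
Q=\sup_{(\ell,s)\in\cS}\ell^{-d}N(\ell,s).
\]
This supremum is finite, since $N\le M$. For $\ell=R$, \eqref{single1} gives $R^{-d}N(R,s)\le15R^{-d}N(R,0)$.

Now let $(\ell,s)\in\cS$ with $\ell\le R/2$. Then $s\ge R^2/2$. Put $g_u=G_u*\omega_\ell$. We divide $[0,R^2]$ into the intervals
\[
I_{2\ell}=[0,4\ell^2],\qquad I_r=(r^2/4,r^2]\quad\text{for dyadic }r\ge4\ell ,
\]
and claim that
\begin{equation}\label{gbound}
g_u+r|\nabla g_u|\le C(\ell/r)^d\,\omega_r\qquad\text{for }u\in I_r .
\end{equation}
For $r=2\ell$, \eqref{omega} gives $\ell|\nabla g_u|\le g_u\le e^{u/\ell^2}\omega_\ell\le e^4\omega_r$. For $r\ge4\ell$ and $u\in I_r$, we have
\[
(G_u+r|\nabla G_u|)(x-y)\le Cr^{-d}e^{-|x-y|/r}\le Cr^{-d}\omega_r(x)\,e^{|y-x_0|/2\ell}.
\]
Integrating against $\omega_\ell(y)\le e^{-|y-x_0|/\ell}$ proves the claim.

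Apply \eqref{dual} to $f(t)=g_{s-t}$:
\[
N(\ell,s)-\int_{\R^d}\rho_0\,g_s\,dx=\int_0^s\!\!\int_{\R^d}\rho\,b\cdot\nabla g_{s-t}\,dx\,dt .
\]
The times $t\in[0,s]$ with $s-t\in I_r$ lie in $[s_r,s]$, where $s_r=\max(0,s-r^2)$. By \eqref{gbound} and \eqref{single2} at scale $r$, they contribute at most $CK\ell^dr^{-d-\eta}N(r,s_r)$ in absolute value. Moreover $(r,s_r)\in\cS$, because
\[
s_r+2r^2\ge s+r^2\ge s+2\ell^2\ge R^2 .
\]
So $r^{-d}N(r,s_r)\le Q$. Summing over $r$, we get
\begin{equation}\label{key}
\Big|N(\ell,s)-\int_{\R^d}\rho_0\,g_s\,dx\Big|\le CK\ell^{d-\eta}Q .
\end{equation}

Since $s\in I_R$, \eqref{gbound} also gives $\int\rho_0g_s\,dx\le C(\ell/R)^dN(R,0)$. Taking the supremum over $\cS$, we arrive at
\[
Q\le CR^{-d}N(R,0)+CK\ell_0^{-\eta}Q,
\]
where $C$ does not depend on $C_1$. If $C_1$ is large, the last term is at most $Q/2$. Thus $Q\le CR^{-d}N(R,0)$, which gives \eqref{mv}. Inserting this in \eqref{key} gives \eqref{approx}.
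\end{proof}

Note that $4\le\ell_0\le e^{C\Lambda}$, since $\eta<1$.

\section{Gaussian bounds and convergence to the heat kernel}

Below the scale $\ell_0$ we use only the speed limit. Let $\Gamma(x,y,t,s)$ be the fundamental solution of \eqref{FP}.

\begin{lemma}[Aronson \cite{Ar}]\label{lem:ar}
Suppose that $|b|\le1$. For every $T>0$ there is $C_T$, depending only on $d$ and $T$, such that for $0<u=t-s\le T$,
\[
C_T^{-1}u^{-d/2}e^{-C_T|x-y|^2/u}\le\Gamma(x,y,t,s)\le C_Tu^{-d/2}e^{-|x-y|^2/(C_Tu)} .
\]
\end{lemma}

Combined with Theorem~\ref{thm:scales}, this yields a mean value inequality at every scale.

\begin{lemma}\label{lem:mv}
For all $R>0$ and $t\ge2R^2$,
\[
\rho(x_0,t)\le C\ell_0^dR^{-d}\sup_{0\le s\le t}N(R,s).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ar} and \eqref{omega},
\begin{equation}\label{local}
\rho(x_0,t)\le Cu^{-d/2}N(\ell,t-u)\qquad\text{if }0<u\le\min(1,t,\ell^2).
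\end{equation}
If $R\le\ell_0$, take $\ell=R$ and $u=\min(1,R^2)$. Then $u^{-d/2}\le\ell_0^dR^{-d}$, as required. If $R>\ell_0$, take $u=1$ and $\ell=2^{-j}R\in[\ell_0,2\ell_0)$. Then \eqref{mv}, started at time $t-1-R^2\geq0$, gives
\[
N(\ell,t-1)\le C\ell_0^dR^{-d}N(R,t-1-R^2). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Lemma~\ref{lem:mv} with $R^2=t/2$ and $N\le M$ gives
\begin{equation}\label{diag}
\|\rho(t)\|_\infty\le C\ell_0^dMt^{-d/2},
\end{equation}
which is \eqref{decay}. To prove \eqref{gauss} we estimate $\Gamma$. The inequalities obtained so far apply to $\rho=\Gamma(\cdot,y,\cdot,0)$, as one sees by letting $\rho_0$ tend to $\delta_y$. Put $\xi=|x_0-y|/\sqrt t$.

\medskip\noindent\emph{Upper bound.} For all $R>0$ and $s\ge0$ we have
\[
N(R,s)\le15\,e^{2\ell_0s/R^2}N(R,0).
\]
For $R\ge\ell_0$ this follows by iterating \eqref{single1}. For $R<\ell_0$ it follows from \eqref{dual}, since $\cL\omega_R\le(R^{-2}+R^{-1})\omega_R\le2\ell_0R^{-2}\omega_R$. Lemma~\ref{lem:mv} with $R=\sqrt t/\lambda$, $\lambda\ge2$, now gives
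\[
\Gamma(x_0,y,t,0)\le C\ell_0^d\lambda^dt^{-d/2}\exp(2\ell_0\lambda^2-\lambda\xi).
\]
Choosing $\lambda=\max(2,\xi/4\ell_0)$, we obtain $\Gamma(x_0,y,t,0)\le A_1t^{-d/2}e^{-\xi^2/16\ell_0}$ with $A_1=A_1(d,p,\Lambda)$.

\medskip\noindent\emph{Lower bound.} We first show that
\begin{equation}\label{near}
\Gamma(x_0,y,t,0)\ge\delta\,t^{-d/2}\qquad\text{if }\xi\le1,
\end{equation}
for some $\delta=\delta(d,p,\Lambda)>0$. Let $\rho=\Gamma(\cdot,y,\cdot,0)$. If $|x_0-y|\le2R$ and $\ell\le R$, then
\[
(G_{R^2}*\omega_\ell)(y)\ge\delta_0(\ell/R)^d,\qquad \delta_0=\delta_0(d)>0 .
\]
Fix $\ell_1\ge\ell_0$ so large that the factor $CK\ell^{-\eta}$ in \eqref{approx} is at most $\delta_0/2$ for $\ell\ge\ell_1$. For $t\le4\ell_1^2+1$, \eqref{near} follows from Lemma~\ref{lem:ar}.

For larger $t$, write $t=R^2+1$ and take $\ell=2^{-j}R\in[\ell_1,2\ell_1)$, so that $j\ge1$. By \eqref{approx}, $N(\ell,R^2)\ge\frac12\delta_0R^{-d}$. By \eqref{diag}, the region $|x-x_0|>L$ contributes at most
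\[
C\ell_0^dR^{-d}\int_{|z|>L}e^{-|z|/2\ell_1}\,dz
\]
to $N(\ell,R^2)$. This is below $\frac14\delta_0R^{-d}$ for a suitable $L=L(d,p,\Lambda)$. Hence
\[
\int_{B(x_0,L)}\rho(x,R^2)\,dx\ge\tfrac14\delta_0R^{-d}.
\]
The lower bound of Lemma~\ref{lem:ar} on the time interval $[R^2,R^2+1]$ gives \eqref{near}.

For general $\xi$ we use the usual chaining argument \cite{FS}. Let $k=1+\lfloor4\xi^2\rfloor$. Divide $[0,t]$ and the segment from $y$ to $x_0$ into $k$ equal parts, and place a ball of radius $\frac14\sqrt{t/k}$ at each interior point of division of the segment. Points in consecutive balls are within $\sqrt{t/k}$ of each other. The semigroup property and \eqref{near} give
\[
\Gamma(x_0,y,t,0)\ge\big(\delta(t/k)^{-d/2}\big)^k\big(4^{-d}|B(0,1)|(t/k)^{d/2}\big)^{k-1}\ge A_2^{-1}t^{-d/2}e^{-A_2\xi^2},
\]
with $A_2=A_2(d,p,\Lambda)$. Integrating the two bounds on $\Gamma$ against $\rho_0$ proves \eqref{gauss}.

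\medskip\noindent\emph{Convergence.} We now drop the smoothness assumptions. By H\"older's inequality and \eqref{decay},
\begin{equation}\label{flux}
\|(b\rho)(s)\|_1\le A_3\min(1,s^{-d/2p}),
\end{equation}
where $A_3$ does not depend on $s$. Since $d/2p>1/2$, formula \eqref{duh} gives
\[
\|\rho(t)-G_t*\rho_0\|_1\le CA_3\int_0^t(t-s)^{-1/2}\min(1,s^{-d/2p})\,ds\longrightarrow0 .
\]
Finally, we use the classical fact that for $\rho_0\in L^1$,
\begin{equation}\label{heat}
t^{\frac d2(1-\frac1q)}\|G_t*\rho_0-MG_t\|_q\to0,\qquad1\le q\le\infty. \qedhere
\end{equation}
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:class} and Theorem~\ref{thm:lin} with $p=2$ give \eqref{decay}, \eqref{gauss}, and \eqref{conv} for $q=1$. By interpolation, it remains to treat $q=\infty$. In the rest of the proof, $\lesssim$ allows constants that depend on the solution but not on time.

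The density is bounded on $\R^d\times[0,\infty)$ and tends to zero uniformly. The first term in \eqref{gradc} tends to zero uniformly as well, since $\nabla c_0\in L^2$. The second is bounded by
\[
C\int_0^{t/\sigma}\min\big(u^{-\frac12}\|\rho(t-\sigma u)\|_\infty,\ Mu^{-\frac{d+1}2}\big)\,du,
\]
which tends to zero by dominated convergence. Hence $\varepsilon(t):=\sup_{s\ge t/2}\|b(s)\|_\infty\to0$.

Split the integral in \eqref{duh} at $s=t/2$. On the first half we use \eqref{flux}. On the second half we use \eqref{decay} and estimate $b$ either in $L^\infty$ or in $L^2$. This gives
\[
t^{d/2}\|\rho(t)-G_t*\rho_0\|_\infty\lesssim t^{-\frac12}\int_0^{t/2}\min(1,s^{-\frac d4})\,ds+\int_0^\infty\min\big(\varepsilon(t)u^{-\frac12},\,u^{-\frac12-\frac d4}\big)\,du .
\]
Both terms tend to zero because $d\ge3$, and \eqref{heat} completes the proof.
\end{proof}

\section{Local mass comparison and the half-time}\label{life}

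To bound $\tau$ from below, we compare the mass in centered balls with the mass profile of a state held by the weakest possible potential. This follows \cite{AKY,KNRY}, except that the profile is allowed to leak slowly.

Given $R_*>1$, fix a smooth function $H$ on $[0,\infty)$ such that
\[
H=0\ \text{ on }[0,R_*],\qquad -\tfrac12\le H'\le0,\qquad H'=-\tfrac12\ \text{ on }[R_*+1,\infty).
\]
Then $\int_{R_*}^\infty r^{d-1}e^H\,dr\le CR_*^{d-1}$. We can therefore choose $R_*=R_*(d)$ so large that
\begin{equation}\label{Rstar}
I:=\int_1^{R_*}r^{d-1}\,dr\ge2,\qquad \int_{R_*}^\infty r^{d-1}e^{H}\,dr\le\frac I8 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:life}]
If a ball of radius $R_*$ contains half of the mass at time $t>0$, then \eqref{decay} gives $\frac12\le|B(0,R_*)|e^{C\Lambda}t^{-d/2}$. This proves the upper bound.

Under the additional assumptions the solution is radial, by uniqueness. For $t>0$ the drift is H\"older continuous, so $\nabla\rho$ is continuous by parabolic regularity. Also $\rho>0$ by \eqref{gauss}. Let $s_d$ be the area of the unit sphere. The local mass $m(r,t)=\int_{B(0,r)}\rho\,dx$ satisfies $\partial_rm>0$ for $r,t>0$ and is a classical solution of
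\begin{equation}\label{m}
\partial_tm=\partial_{rr}m-\frac{d-1}r\partial_rm+\Psi\Big(\frac m{s_dr^{d-1}}\Big)\partial_rm .
\end{equation}
Let $R_0=(M/2s_d)^{1/(d-1)}$, and let $M$ be so large that $R_0>R_*$ and $e^{H(R_0)}\le\frac12$. On $[1,R_0]$ define
\[
P(r)=\frac1Z\int_1^rs^{d-1}\big(e^{H(s)}-e^{H(R_0)}\big)\,ds,
\]
where $Z$ is chosen so that $P(R_0)=1$. Then $P'\ge0$ and $P'(R_0)=0$. By \eqref{Rstar}, we have $Z\ge I/2\ge1$ and $P(R_*)\ge\frac45$. Setting $\epsilon=R_0^{d-1}e^{H(R_0)}$, we compute
\begin{equation}\label{P}
P''-\frac{d-1}rP'-H'P'=\frac{r^{d-1}H'(r)\,e^{H(R_0)}}Z\ge-\frac\epsilon2 .
\end{equation}
We claim that
\[
m(r,t)>\underline m(r,t):=M\Big(P(r)-\frac1{10}-\epsilon t\Big)\qquad\text{for }1\le r\le R_0,\quad0\le t\le\frac1{5\epsilon}.
\]
Note that $\underline m\ge M/2$ in this range whenever $r\ge R_*$.

The claim holds at $t=0$, where $m=M$, and at $r=1$, where $\underline m<0$. If it fails, there is a first time $t>0$ at which $m=\underline m$ at some $r\in(1,R_0]$. We cannot have $r=R_0$, because $\partial_rm>0=\partial_r\underline m$ there would force $m<\underline m$ just to the left. So at the touching point
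\[
\partial_tm\le-\epsilon M,\qquad \partial_rm=MP',\qquad \partial_{rr}m\ge MP'' .
\]
At this point the factor $\Psi$ in \eqref{m} is at least $-H'(r)$. For $r\le R_*$ this is clear, since $H'=0$. For $r>R_*$ we have $m\ge M/2$, so the argument of $\Psi$ is at least $1$, and $\Psi\ge\frac12$. Now \eqref{m} and \eqref{P} give $\partial_tm\ge-\epsilon M/2$, a contradiction.

Thus $B(0,R_*)$ contains more than half of the mass up to the time $1/(5\epsilon)$. Consequently, for large $M$,
\[
\tau\ge\frac15R_0^{1-d}e^{(R_0-R_*-1)/2}\ge\exp\big(C^{-1}M^{1/(d-1)}\big). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKY} J.~An, A.~Kiselev and Y.~Yao, \emph{Reaction enhancement by flux-limited chemotaxis}, arXiv:2508.13704 (2025)

\bibitem{Ar} D.~G.~Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) {\bf 22} (1968), 607--694

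\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. {\bf 40} (1987), 803--847

\bibitem{CCS} J.~A.~Ca\~nizo, J.~A.~Carrillo and M.~E.~Schonbek, \emph{Decay rates for a class of diffusive-dominated interaction equations}, J. Math. Anal. Appl. {\bf 389} (2012), 541--557

\bibitem{CGYZ} J.~A.~Carrillo, D.~G\'omez-Castro, Y.~Yao and C.~Zeng, \emph{Asymptotic simplification of aggregation-diffusion equations towards the heat kernel}, Arch. Ration. Mech. Anal. {\bf 247} (2023), Paper No. 11

\bibitem{CKWW} A.~Chertock, A.~Kurganov, X.~Wang and Y.~Wu, \emph{On a chemotaxis model with saturated chemotactic flux}, Kinet. Relat. Models {\bf 5} (2012), 51--95

\bibitem{DS} Y.~Dolak and C.~Schmeiser, \emph{Kinetic models for chemotaxis: hydrodynamic limits and spatio-temporal mechanisms}, J. Math. Biol. {\bf 51} (2005), 595--615

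\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Ration. Mech. Anal. {\bf 96} (1986), 327--338

\bibitem{Fl} W.~H.~Fleming, \emph{Exit probabilities and optimal stochastic control}, Appl. Math. Optim. {\bf 4} (1978), 329--346

\bibitem{HP} T.~Hillen and K.~J.~Painter, \emph{A user's guide to PDE models for chemotaxis}, J. Math. Biol. {\bf 58} (2009), 183--217

\bibitem{JL} W.~J\"ager and S.~Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. {\bf 329} (1992), 819--824

\bibitem{KaSo} G.~Karch and Y.~Soga, \emph{Aggregation--diffusion equations with regular or repulsive interactions: Gaussian and self-similar asymptotics}, arXiv:2609.21456 (2026)

\bibitem{Kaz} N.~Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994

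\bibitem{KS} E.~F.~Keller and L.~A.~Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theor. Biol. {\bf 26} (1970), 399--415

\bibitem{Kh} R.~Z.~Khasminskii, \emph{On positive solutions of the equation $\mathfrak{A}u+Vu=0$}, Theory Probab. Appl. {\bf 4} (1959), 309--318

\bibitem{KNRY} A.~Kiselev, F.~Nazarov, L.~Ryzhik and Y.~Yao, \emph{Chemotaxis and reactions in biology}, J. Eur. Math. Soc. {\bf 25} (2023), 2641--2696

\bibitem{KLSU} V.~Kondratiev, V.~Liskevich, Z.~Sobol and O.~Us, \emph{Estimates of heat kernels for a class of second-order elliptic operators with applications to semi-linear inequalities in exterior domains}, J. London Math. Soc. (2) {\bf 69} (2004), 107--127

\bibitem{Os} H.~Osada, \emph{Diffusion processes with generators of generalized divergence form}, J. Math. Kyoto Univ. {\bf 27} (1987), 597--619

\bibitem{PVW} B.~Perthame, N.~Vauchelet and Z.~Wang, \emph{The flux limited Keller--Segel system; properties and derivation from kinetic equations}, Rev. Mat. Iberoam. {\bf 36} (2020), 357--386

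\bibitem{Zh} Q.~S.~Zhang, \emph{Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$}, Manuscripta Math. {\bf 93} (1997), 381--390

\end{thebibliography}
\end{document}
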